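\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\suc}{suc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LQ}{\mathrm{LQ}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\title{Optimal Selective and List-Decoding Direct Product Theorems\\ for Quantum Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beame, Kornerup and Whitmeyer recently proved a quantum strong selective direct product theorem for all functions, and a quantum strong list-decoding direct product theorem for Boolean-valued functions. Both theorems lose constant factors in the number of queries and in the exponent of the success probability. We determine the exact exponent in both problems, for every relation. We also obtain the following explicit results.
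\begin{itemize}
\item If $K$ queries solve a relation with probability at most $p$, then $\alpha k(K+1)$ queries solve $k$ instances of the algorithm's choice with probability at most $(4^{H_2(\alpha)}p^{1-\alpha})^k$. The constant $4$ is optimal.
\item Narrowing $m$ values of a Boolean function $f$ down to $2^{m-k}$ candidates has a sharp threshold at $m\,(\frac12-\sqrt{\eta(1-\eta)})\,\mathrm{Adv}^{\pm}(f)$ queries, where $H_2(\eta)=1-k/m$.
\item Strong list-decoding theorems hold for arbitrary ranges, a case that was left open. For every relation, removing $k$ digits of uncertainty costs $\Omega(k)$ times as much as removing one. For every function $f$ it costs $\Omega(kQ(f))$ queries if lists are measured by the output distribution of a suitable hard input.
\end{itemize}
\end{abstract}

\section{Introduction}

A direct product theorem says that an algorithm with too few queries is exponentially unlikely to solve many instances of a problem. We study two versions that give the algorithm a great deal of freedom. Let $R\subseteq D\times Y$ be a relation with $q=|Y|$ possible outputs, let $1\le k\le m$, and give the algorithm $m$ inputs. In the \emph{selective} problem $R^{(k,m)}$, it must name $k$ of the inputs and answer each of them correctly. In the \emph{list-decoding} problem $R^{L(k,m)}$, it must output at most $q^{m-k}$ tuples in $Y^m$, one of which is correct on all $m$ inputs. For $k=m$ both are the ordinary direct product.

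We write $\suc_T(\cdot)$ for the best worst-case success probability of a $T$-query quantum algorithm. As usual, $Q_\eps(\cdot)$ is quantum query complexity with error $\eps$, $Q=Q_{1/3}$, and $H_2$ is binary entropy.

\paragraph{Direct products in quantum query complexity}
Klauck, \v{S}palek and de Wolf~\cite{KSW07} proved a strong direct product theorem for OR. Lee and Roland~\cite{LR13} proved one for all functions, using \v{S}palek's multiplicative adversary method~\cite{Spa08}. Beame, Kornerup and Whitmeyer~\cite{BKW26} showed that, for some constant $c>0$ and all large $k$, success probability $2^{-ck}$ requires $\Omega(kQ(f))$ queries in two cases: for $f^{(k,m)}$ when $f$ is any function, and for $f^{L(k,m)}$ when $f$ is Boolean-valued. They asked about direct products of relations and about list decoding over larger ranges.

Ben-David and Ebtehaj~\cite{BE26} answered the first question. They proved a strong direct product theorem for every relation under every input distribution. Their Alberti adversary also determines the amortized cost of success probability $\gamma^k$ up to a constant factor. Their results concern the ordinary direct product.

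\paragraph{Direct products in randomized query complexity}
Drucker~\cite{Dru12} proved the general classical theorem. Ben-David and Blais~\cite{BB25} introduced list decoding in this setting. They also introduced the \emph{discounted score}, which values an answer given after $t$ queries at $z^t$. Belov, Erkhov and Osinenko~\cite{BEO26} showed that this score gives the exact exponent of the ordinary classical direct product.

\paragraph{Exact exponents}
In Section~\ref{sec:flows} we attach two single-copy quantities to $R$. The first, $V_z$, is a quantum discounted score and is the value of a semidefinite program. The second, $W_{z,\theta}$, is its analogue for algorithms that output a distribution on $Y$. Our main theorem says that they govern the two problems exactly.

\begin{theorem}\label{thm:main}
For every relation $R$, all $1\le k\le m$ and all $T\ge0$,
\begin{align}
\suc_T(R^{(k,m)})&\le\inf_{0<z<1}\ z^{-T}\,V_z^{\,k},\label{eq:sel}\\
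\suc_T(R^{L(k,m)})&\le\inf_{0<z<1,\ \theta\ge0}\ z^{-T}q^{-\theta k}\,W_{z,\theta}^{\,m}.\label{eq:list}
\end{align}
If $R$ is fixed, $k\to\infty$ and $T/k\to\tau\in(0,\infty)$, then both bounds are tight up to a factor $e^{o(k)}$, however $m\ge k$ depends on $k$.
\end{theorem}

\paragraph{Strong selective direct product theorems}
Bound \eqref{eq:sel} has a simple consequence in terms of ordinary algorithms.

\begin{theorem}\label{thm:explicit}
Let $R$ be a relation, $K\ge0$ an integer and $p=\suc_K(R)$. If $1\le k\le m$ and $T=\alpha k(K+1)$ with $0\le\alpha\le1$, then
\[
\suc_T(R^{(k,m)})\le\big(4^{H_2(\alpha)}\,p^{1-\alpha}\big)^k .
\]
The constant $4$ cannot be replaced by a smaller one, even for functions with $m=k$.
\end{theorem}

For the parity of an even number of bits, this is the bound that \cite{BKW26} derive by an argument specific to parity. A worst-case selective theorem that loses constant factors can also be extracted from \cite{BE26}, by running a selective algorithm repeatedly on the unsolved copies of a large direct product. The point of \eqref{eq:sel} and Theorem~\ref{thm:explicit} is their sharpness. We can also locate the transition from failure to success. Let $\Lambda(R)$ be the zero-error quantum Las Vegas complexity of $R$~\cite{Bel15,BY23}, defined in Section~\ref{sec:flows}.

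\begin{theorem}\label{thm:threshold}
Fix a relation $R$ and $\tau>0$, and let $T=\lfloor\tau k\rfloor$. If $\tau<\Lambda(R)$, there is a $c>0$ with $\suc_T(R^{(k,m)})\le2^{-ck}$ for all $k\le m$. If $\tau>\Lambda(R)$, then $\suc_T(R^{(k,k)})\to1$ as $k\to\infty$.
\end{theorem}

\paragraph{Strong list-decoding direct product theorems}
For a nonconstant $f:D\to\{0,1\}$, let
\[
\Lambda_f=\max_A\ \|A\|\,\big/\max_a\|A-O_a^\dagger AO_a\|.
\]
Here the $O_a$ are the query operators of Section~\ref{sec:prelim}, and $A\neq0$ ranges over Hermitian matrices with $A(x,x')=0$ whenever $f(x)=f(x')$. For bit-string inputs, $\Lambda_f=\mathrm{Adv}^\pm(f)/2$, where $\mathrm{Adv}^\pm$ is the negative-weights adversary bound~\cite{HLS07}. Put $\psi(\eta)=1-2\sqrt{\eta(1-\eta)}$.

\begin{theorem}\label{thm:bool}
Let $f:D\to\{0,1\}$ be nonconstant and $1\le k\le m$. Define $\eta\in[0,\frac12)$ by $H_2(\eta)=1-k/m$, and let $T^*=m\,\psi(\eta)\Lambda_f$ and $T_0=k\Lambda_f\ln2$. Then $T_0\le T^*\le k\Lambda_f$, and the following hold.
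\begin{enumerate}
\item[(a)] If $T=\alpha T^*$ with $0\le\alpha\le1$, then $\suc_T(f^{L(k,m)})\le2^{-(1-\sqrt\alpha)^2k/2}$.
\item[(b)] If $T=\alpha T_0$ with $0\le\alpha\le1$, then $\suc_T(f^{L(k,m)})\le2^{-(1-\sqrt\alpha)^2k}$.
\item[(c)] Fix $f$ and $\eps>0$. If $T\ge(1+\eps)T^*$, then $\suc_T(f^{L(k,m)})\to1$ as $k\to\infty$, uniformly in $m$.
\end{enumerate}
\end{theorem}

Thus the exponential decay found in \cite{BKW26} persists all the way to the true complexity of the problem. When $f$ is a single bit and $k=m$, part (c) is van Dam's oracle interrogation~\cite{vD98}.

For larger ranges, a bound of $\Omega(kQ(f))$ cannot hold as it stands. An example in \cite[Section~5]{BKW26} has three values, is hard to compute, and lets one query rule out a value. There are two natural repairs, and we prove both. The first replaces $Q(f)$ by the cost of removing a single digit,
\[
\LQ(R)=\min_{m\ge1}Q\big(R^{L(1,m)}\big).
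\]

\begin{theorem}\label{thm:digit}
For every relation $R$ with $\LQ(R)\geq1$ and all $1\le k\le m$,
\[
\suc_T(R^{L(k,m)})\le e^{3200\,T/\LQ(R)}\,(8/9)^k .
\]
In particular $Q_{1-0.9^k}(R^{L(k,m)})=\Omega(k\,\LQ(R))$. Conversely, $Q_{0.1}(R^{L(k,m)})=O(k\,\LQ(R))$ once $m/k$ is large enough in terms of $R$. The implied constants are absolute.
\end{theorem}

The second repair keeps $Q(f)$ and measures a list by its prior probability.

\begin{theorem}\label{thm:weighted}
For every nonconstant function $f:D\to Y$ there is a distribution $\mu$ on $D$, whose output distribution $\nu$ has $\max_y\nu(y)\le0.8$, such that the following holds for all $k,m,T$. If a $T$-query algorithm always outputs a list $\cL\subseteq Y^m$ with $\nu^m(\cL)\le q^{-k}$, then
\[
\Pr_{x\sim\mu^m}\big[(f(x_1),\dots,f(x_m))\in\cL\big]\le e^{8T/Q(f)}\,(8/9)^k .
\]
\end{theorem}

\paragraph{Techniques and their sources}
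We add the discounting of \cite{BB25} to the Las Vegas program of Belovs and Yolcu~\cite{BY23}. For the ordinary direct product, the dual of the resulting program is a phase-oracle variant of the Alberti adversary of \cite{BE26}. That paper also contains the idea of rescaling a catalyst at each step, which we use in Lemma~\ref{lem:sim}. Our algorithms are built from transducers~\cite{BJY24}, and the parameter $\theta$ plays the same role as in Arimoto's strong converse for channel coding~\cite{Ari73}.

Two further ideas give the results above. First, the product bound survives when the score on each copy may depend on the true values of the earlier inputs. This reduces list decoding to a chain rule. Second, a transducer can be expanded as a power series in the number of queries. This turns it into an algorithm without losing a constant factor.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:flows} develops the method. Section~\ref{sec:sel} treats the selective problem. Section~\ref{sec:list} treats list decoding and proves that both bounds in Theorem~\ref{thm:main} are tight. One lemma is deferred to Appendix~\ref{app}.

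\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum queries and Gram matrices}
Throughout, $D\subseteq\mathbb Z_d^n$, $q\ge2$, and the set $R(x)$ of correct outputs is nonempty for each $x\in D$. We use the phase oracle of \cite{BKW26}. For a query label $a=(i,b)\in[n]\times\mathbb Z_d$, let $O_a$ be the diagonal $D\times D$ matrix with entries $\omega^{bx_i}$, where $\omega$ is a primitive $d$-th root of unity. This family contains the identity $I$ and is closed under adjoints. A \emph{query space} is a finite-dimensional space $\bigoplus_aH_a$. A query to $x$ acts on it by the unitary $O_x$ that multiplies $H_a$ by $O_a(x,x)$. On $D^m$, a label also names a copy.

The Gram matrix of vectors $(\phi_x)_{x\in D}$ has $(x,x')$ entry $\langle\phi_{x'},\phi_x\rangle$. A query with label $a$ changes it from $X$ to $O_aXO_a^\dagger$. We write $J$ for the all-ones matrix and $\circ$ for the entrywise product. If the Gram matrix of $(\phi'_x)$ is $\preceq$ that of $(\phi_x)$, then a single contraction maps every $\phi_x$ to $\phi'_x$. An algorithm can apply a contraction by extending it to a unitary with a failure branch.

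\subsection{Bets and lists}
A \emph{bet} is a distribution $P$ on $Y^m$. Its \emph{gain} on $x\in D^m$ is
\[
g_P(x)=q^m\,P\big(R(x_1)\times\dots\times R(x_m)\big).
\]
The uniform bet has gain at least $1$, and gains multiply under products of bets. The uniform bet on a correct list of size at most $q^{m-k}$ has gain at least $q^k$. Conversely, $q^{m-k}$ independent samples from $P$ form a correct list with probability at least
\begin{equation}\label{eq:sample}
1-\exp\big(-g_P(x)\,q^{-k}\big)\ \ge\ \tfrac12\min\{1,\ g_P(x)\,q^{-k}\}.
\end{equation}

\section{The discounted adversary method}\label{sec:flows}

\subsection{Flows and their scores}

\begin{definition}
Let $0<z\le1$. A \emph{$z$-flow} on $D$ consists of positive semidefinite matrices $X_a$, one for each query label, and $Z_o$, one for each of finitely many \emph{outcomes} $o$, such that
\begin{equation}\label{eq:flow}
\sum_oZ_o+\sum_aX_a\ \preceq\ J+z\sum_aO_aX_aO_a^\dagger .
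\end{equation}
On input $x$, outcome $o$ has \emph{probability} $Z_o(x,x)$, the \emph{cost} is $c(x)=\sum_aX_a(x,x)$, and the \emph{loss} is $\ell(x)=1-\sum_oZ_o(x,x)$.
\end{definition}

The diagonal of \eqref{eq:flow} gives $\ell(x)\ge(1-z)c(x)$. One may think of an algorithm that survives each query with probability $z$. We define $\Lambda(R)$ as the least value of $\max_xc(x)$ over $1$-flows with outcomes in $Y$ that are correct with probability $1$ on every input. An exact algorithm gives such a flow, with $X_a$ the sum over time of the Gram matrices of the components that query $a$.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item[(a)] Mixtures of $z$-flows are $z$-flows, and so are random choices that ignore the input. A $z$-flow on $D$ can be run on any one coordinate of $D^m$.
\item[(b)] Each outcome $o$ of a $z$-flow can be continued by another $z$-flow, which may depend on $o$. The result is a $z$-flow in which probabilities multiply.
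\item[(c)] Let $0<\xi<1$ and $1-z'=\xi(1-z)$. A $z$-flow becomes a $z'$-flow with one extra outcome, called a \emph{miss}, of probability $(1-\xi)\ell(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take convex combinations; take $X_a=0$ and $Z_o=\Pr[o]J$; and tensor with $J$ on the other coordinates.

For (b), let $(X^o_a,Z^o_{o'})$ be the continuation of $o$. Multiply its inequality \eqref{eq:flow} entrywise by $Z_o$, which preserves $\preceq$. Add all these inequalities to that of the first flow. The result is \eqref{eq:flow} for the matrices $X_a+\sum_oZ_o\circ X^o_a$ and $Z_o\circ Z^o_{o'}$.

For (c), let $L=J+\sum_a(O_aX_aO_a^\dagger-X_a)-\sum_oZ_o$. Its diagonal is $\ell$, and $L\succeq(1-z)\sum_aO_aX_aO_a^\dagger$. Give the miss the matrix $(1-\xi)L$.
\end{proof}

A \emph{score family} is a nonempty compact set $\cS$ of functions $D\to[0,\infty)$. If each outcome of a flow is labelled by some $s_o\in\cS$, the \emph{score} of the flow on $x$ is $\sum_oZ_o(x,x)s_o(x)$. For $z<1$, let $V_z(\cS,\mu)$ be the supremum of the $\mu$-average score over labelled $z$-flows. Let $V_z(\cS)$ be the supremum of the worst-case score. The quantities in Theorem~\ref{thm:main} are
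\[
V_z=V_z(\cS_R),\quad \cS_R=\{\one_{R^{-1}(y)}:y\in Y\},\qquad
W_{z,\theta}=V_z\big(\{g_P^{\,\theta}:P\text{ a bet on }Y\}\big),
\]
with $0^0=1$. A random guess, the uniform bet and point-mass bets show, respectively, that
\begin{equation}\label{eq:trivial}
V_z\ge1/q,\qquad W_{z,\theta}\ge1,\qquad W_{z,\theta}\ge q^\theta V_z .
\end{equation}

A \emph{certificate} for $(\cS,\mu,z)$ is a matrix $\Gamma$ with $\Gamma\succeq\diag(\mu s)$ for all $s\in\cS$ and $\Gamma\succeq zO_a^\dagger\Gamma O_a$ for all $a$. Its \emph{value} is $\Tr(\Gamma J)$.

\begin{lemma}\label{lem:dual}
Both suprema are attained, and $V_z(\cS)=\min_\mu V_z(\cS,\mu)$. Moreover, $V_z(\cS,\mu)$ is the infimum of the values of certificates.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem for cones, we can reweight the outcomes so that at most $|D|^2+|D|$ remain, without changing $\sum_oZ_o$ or any score. Also $c(x)\le1/(1-z)$. So the set of achievable score vectors is compact, and it is convex by Lemma~\ref{lem:closure}(a). This and the minimax theorem give the first sentence.

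For finite $\cS$, minimizing the value of a certificate is the semidefinite dual of maximizing the average score. A large multiple of $I$ is strictly feasible because $z<1$, so there is no duality gap. For general $\cS$, a certificate is valid for every finite subfamily, so its value is at least $V_z(\cS,\mu)$. Conversely, adding $\eps I$ to a certificate for a finite $\eps$-net of $\cS$ gives a certificate for $\cS$.
\end{proof}

\subsection{A product bound for adapted scores}

Call $G:D^m\to[0,\infty)$ \emph{$\cS$-adapted} if $G(x)=\prod_{j=1}^ms_{x_1,\dots,x_{j-1}}(x_j)$, where every $s_{x_1,\dots,x_{j-1}}$ lies in $\cS$.

\begin{lemma}\label{lem:product}
If a $T$-query algorithm on $x\sim\mu^m$ outputs an $\cS$-adapted function $G$, then $\E[G(x)]\le z^{-T}V_z(\cS,\mu)^m$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a certificate. We claim that $\diag(\mu^mG)\preceq\Gamma^{\otimes m}$ for every adapted $G$. Write $G(x)=s(x_1)G_{x_1}(x_2,\dots,x_m)$. Each $G_{x_1}$ is adapted, so by induction
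\[
\diag(\mu^mG)=\sum_{x_1}\mu(x_1)s(x_1)\,|x_1\rangle\langle x_1|\otimes\diag(\mu^{m-1}G_{x_1})
\preceq\diag(\mu s)\otimes\Gamma^{\otimes(m-1)}\preceq\Gamma^{\otimes m}.
\]
Let $\rho^t$ be the Gram matrix of the algorithm's states after $t$ queries, so $\rho^0=J^{\otimes m}$. A query splits $\rho^t$ into positive semidefinite parts and conjugates each part by some $O_a$ on one tensor factor. Hence $\Tr(\Gamma^{\otimes m}\rho^{t+1})\le z^{-1}\Tr(\Gamma^{\otimes m}\rho^t)$. The final measurement splits $\rho^T$ into positive semidefinite parts $\rho_G$ with $\rho_G(x,x)=\Pr[G\mid x]$. Therefore
\[
\E[G(x)]=\sum_G\Tr\big(\diag(\mu^mG)\rho_G\big)\le\Tr(\Gamma^{\otimes m}\rho^T)\le z^{-T}\Tr(\Gamma J)^m .
\]
Now apply Lemma~\ref{lem:dual}.
\end{proof}

\subsection{From flows to algorithms}\label{sec:alg}

Fix a $z$-flow and let $r=\sqrt z$. Choose vectors $\zeta_x=\bigoplus_o\zeta_{x,o}$ and $v_x=\bigoplus_av_{x,a}$ whose components have Gram matrices $Z_o$ and $X_a$. By \eqref{eq:flow} there is a contraction $U$, independent of $x$, with
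\begin{equation}\label{eq:U}
U(1\oplus rO_xv_x)=\zeta_x\oplus v_x .
\end{equation}
It maps a one-dimensional \emph{input slot} and a query space to an \emph{output slot} and the same query space.

To \emph{drive $U$ by} a unit vector $(\gamma_0,\dots,\gamma_K)$, start with amplitude $\gamma_t$ in input slot $t$ and with zero in the query space. At step $t=0,\dots,K$, apply $U$ to input slot $t$ and the query space, and keep its output in output slot $t$. Between consecutive steps, apply $O_x$ to the query space. This uses $K$ queries.

Let $\varphi_{x,t}$ be the content of output slot $t$ when $U$ is driven by $(1,0,0,\dots)$. By linearity, for a general driving vector that slot holds $\sum_{j\le t}\gamma_j\varphi_{x,t-j}$. For $|w|<1$, define the \emph{transfer function} $\varphi_x(w)=\sum_t\varphi_{x,t}w^t$. Let $M_x$ be $O_x$ followed by the query-to-query block of $U$. The equation
\begin{equation}\label{eq:transfer}
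U(1\oplus wO_xv)=\varphi\oplus v
\end{equation}
has a unique solution $(v,\varphi)$, because $I-wM_x$ is invertible. Expanding the inverse as a geometric series gives $\varphi=\varphi_x(w)$. It follows that $\|\varphi_x(w)\|\le1$, and that $\varphi_x(r)=\zeta_x$ when $z<1$.

\begin{lemma}\label{lem:sim}
Let $z<1$ and $\kappa=z^{K+1}$. For every $z$-flow there is a $K$-query algorithm such that, for every input $x$ and every set $A$ of outcomes,
\[
\sqrt{\Pr\nolimits_{\rm alg}[A]}\ \ge\ \sqrt{\Pr\nolimits_{\rm flow}[A]}-\sqrt{\kappa\,\ell(x)/(1-\kappa)} .
\]
Consequently $\sqrt{V_z}\le\sqrt{\suc_K(R)}+\sqrt\kappa$.
\end{lemma}

\begin{proof}
Drive $U$ by $\gamma_t=r^{K-t}\sqrt{(1-z)/(1-\kappa)}$ and measure the outcome. Suppose the query space had started with $\gamma_0rO_xv_x$ instead of zero. Since $\gamma_t=r\gamma_{t+1}$, equation \eqref{eq:U} shows that output slot $t$ would receive exactly $\gamma_t\zeta_x$, which reproduces the probabilities of the flow. The omitted vector has squared norm $\kappa(1-z)c(x)/(1-\kappa)\le\kappa\ell(x)/(1-\kappa)$. The first claim follows by the triangle inequality.

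The second claim is trivial if $V_z\le\kappa$. Otherwise apply the first claim to an optimal flow, which has $\ell(x)\le1-V_z\le1-\kappa$.
\end{proof}

The next lemma runs many copies of a flow at its Las Vegas cost. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:pipe}
Fix a $1$-flow with no loss and with cost at most $c$ on every input. Let $\pi\in(0,1]$ and $m$ vary so that $\pi m\to\infty$. There is an algorithm with $(c+o(1))\pi m$ queries whose final state on each $x\in D^m$ is within $o(1)$ of
\[
\gamma^x\otimes\bigotimes_{j=1}^m\big(\sqrt{1-\pi}\oplus\sqrt\pi\,\zeta_{x_j}\big)
\]
for some unit vector $\gamma^x$. The $o(1)$ terms depend only on the flow and on $\pi m$.
\end{lemma}

\section{Optimal selective direct product theorems}\label{sec:sel}

\subsection{The bound for all relations}

The main point is that, under the hardest single-copy distribution, the option of skipping a copy is worthless.

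\begin{proof}[Proof of \eqref{eq:sel}]
Choose $\mu$ with $V_z(\cS_R,\mu)=V_z$. Let $\cS$ consist of the functions $V_z^{-1}\one_{R^{-1}(y)}$ and the constant $1$, which stands for skipping. We claim that $V_z(\cS,\mu)\le1$.

Take an $\cS$-labelled $z$-flow with average score $v$. Continue every skipping outcome by a flow that is correct with probability at least $V_z$ on every input. The new flow is correct with probability at least $vV_z$ under $\mu$. By the choice of $\mu$, we get $v\le1$.

An output for $R^{(k,m)}$ defines a product of members of $\cS$ that equals $V_z^{-k}$ on the inputs where the output is correct. Lemma~\ref{lem:product} now bounds the success probability under $\mu^m$ by $z^{-T}V_z^k$.
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{thm:explicit}]
By \eqref{eq:sel} and Lemma~\ref{lem:sim}, the success probability is at most $\big(\kappa^{-\alpha}(\sqrt p+\sqrt\kappa)^2\big)^k$ for all $\kappa\in(0,1)$. This also holds for $\kappa\ge1$, where the expression is at least $1$. For $0<\alpha<1$, take $\sqrt\kappa=\sqrt p\,\alpha/(1-\alpha)$. For $\alpha=0$ let $\kappa\to0$. The case $\alpha=1$ is trivial.
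\end{proof}

\subsection{The sharp threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The second claim is Lemma~\ref{lem:pipe} with $\pi=1$ and $m=k$. For the first, by \eqref{eq:sel} it suffices to find $z<1$ with $V_z<z^\tau$. Suppose there is none. For each $z$, take an optimal flow and merge outcomes with the same label. It is correct with probability at least $z^\tau$ on every input, so its cost is at most $(1-z^\tau)/(1-z)$. As $z\to1$, a subsequence of these flows converges to a $1$-flow that is always correct and has cost at most $\tau$. This contradicts $\tau<\Lambda(R)$.
\end{proof}

\subsection{The constant 4 is optimal}

We construct a function that one query solves with probability $O(1/N^2)$, but whose Las Vegas complexity is $2-\Omega(1/N)$.

Let $N\ge3$ be odd and choose $h$ with $2^{1-h/2}\le1/N$. For each $i\in\{0,1\}^h$, the input has two rows $a_i,b_i\in\{\pm1\}^N$. We promise that each $a_i$ has exactly $(N+1)/2$ entries equal to $1$. We also promise that $b_i=(-1)^{i\cdot y}a_i$ for all $i$, for some $y\in\{0,1\}^h$. The function $f$ outputs $y$.

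\paragraph{Part (i): $\suc_1(f)\le4/N^2$.}
Choose $y$ and the rows $a_i$ uniformly and independently. The state after one query is $\phi+\sum a_{ij}\phi_{ij}+\sum b_{ij}\phi'_{ij}$, for fixed orthogonal vectors $\phi,\phi_{ij},\phi'_{ij}$. Split it into three terms:
\[
\Big(\phi+\sum_{ij}a_{ij}\phi_{ij}\Big)
+\sum_{ij}(-1)^{i\cdot y}\Big(a_{ij}-\frac1N\Big)\phi'_{ij}
+\frac1N\sum_{ij}(-1)^{i\cdot y}\phi'_{ij}.
\]
Averaged over $a$, each of the first two terms has a density matrix of trace at most $1$ that does not depend on $y$. For the second term this holds because the rows are independent and $\E a_{ij}=1/N$. The third term has norm at most $1/N$. By the triangle inequality, the square root of the success probability is at most $2\cdot2^{-h/2}+1/N\le2/N$.

\paragraph{Part (ii): $\Lambda(f)\le2-1/(N+1)$.}
Let $\beta=2^{1-h}/(N+1)$. For inputs $x=(a,b)$ and $x'=(a',b')$, give the query to $b_{ij}$ the matrix with entries $\beta\one[a_{ij}=a'_{ij}=1]$. Give the query to $a_{ij}$ the matrix with entries $\frac\beta2\one[b_{ij}=b'_{ij}]$. Both are positive semidefinite. Summed over these two queries, the $(x,x')$ entry of $OXO^\dagger-X$ is
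\[
\frac\beta2\big((-1)^{i\cdot(y+y')}-1\big)\big(\one[a_{ij}=1]+\one[a'_{ij}=1]\big).
\]
The sum over $i$ and $j$ is $\one[y=y']-1$. So \eqref{eq:flow} holds with $z=1$ when $Z_y$ is the all-ones matrix on $f^{-1}(y)$. The cost is $2^h\beta(2N+1)/2=2-1/(N+1)$.

\medskip
Now take $K=1$ and $\alpha=1-1/(4N)$, and let $k\to\infty$ through multiples of $2N$. Since $2\alpha>\Lambda(f)$, Theorem~\ref{thm:threshold} gives $\suc_{2\alpha k}(f^{(k,k)})\to1$. On the other hand, for $1\le C<4$ and $N$ large,
\[
C^{H_2(\alpha)}p^{1-\alpha}\le\big((4eN)^{\log_2C}\cdot4/N^2\big)^{1/(4N)}<1 .
\]
So $C$ cannot replace $4$. This completes the proof of Theorem~\ref{thm:explicit}. \qed

\section{Optimal list-decoding direct product theorems}\label{sec:list}

\subsection{The bound for all relations}

\begin{proof}[Proof of \eqref{eq:list}]
Let $P$ be a bet on $Y^m$. Let $P_{x_1,\dots,x_{j-1}}$ be the law of $y_j$ under $P$, conditioned on $y_i\in R(x_i)$ for all $i<j$; if that event has probability zero, choose it arbitrarily. The chain rule gives
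\begin{equation}\label{eq:chain}
g_P(x)=\prod_{j=1}^m q\,P_{x_1,\dots,x_{j-1}}\big(R(x_j)\big).
\end{equation}
So $g_P^{\,\theta}$ is adapted to the score family that defines $W_{z,\theta}$. Let $P$ be uniform on the algorithm's list, which we may assume is nonempty. Then $g_P(x)^\theta\ge q^{\theta k}$ whenever the list is correct. Apply Lemma~\ref{lem:product} with the distribution $\mu$ that attains $W_{z,\theta}$.
\end{proof}

\subsection{Matching algorithms}

We first realize a discounted score on a block of $b$ copies, losing only a factor polynomial in $b$. We then run independent blocks and bound from below the probability that the total time and the total gain are both acceptable.

\begin{lemma}\label{lem:block}
For every $s_0>0$ there is an integer $C=C(s_0,q)$ with the following property. For all $b\ge1$, $s\ge s_0$ and $\theta\in[0,1]$, some algorithm on $D^b$ stops after a random number $t\le Cb$ of queries and outputs a bet of gain $g\in[\frac12,q^b]$ such that, on every input,
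\[
\E[e^{-st}g^\theta]\ge\frac{W^b}{8(Cb+1)},\qquad\text{where }W=W_{e^{-s},\theta}.
\]
\end{lemma}

\begin{proof}
Run an optimal $e^{-s}$-flow on each of the $b$ copies, and label each joint outcome $o$ with the product bet $P_o$. Apply Section~\ref{sec:alg} to this flow. On the output slot, define the seminorm $\|\zeta\|_x^2=\sum_og_{P_o}(x)^\theta\|\zeta_o\|^2$, which is at most $q^b\|\zeta\|^2$. Since $\zeta_x=\varphi_x(e^{-s/2})$,
\[
1\le W^{b/2}\le\|\zeta_x\|_x\le\sum_{t\ge0}e^{-st/2}\|\varphi_{x,t}\|_x .
\]
The terms with $t>Cb$ sum to at most $q^{b/2}e^{-s_0Cb/2}/(1-e^{-s_0/2})$, which is at most $\frac12$ for large $C$. By Cauchy--Schwarz,
\[
\sum_{t\le Cb}e^{-st}\|\varphi_{x,t}\|_x^2\ge\frac{W^b}{4(Cb+1)} .
\]
Drive $U$ by $(1,0,\dots,0)$ for at most $Cb$ queries. After each step, measure whether the output slot is occupied, and stop if it is. The probability of stopping at time $t$ with outcome $o$ is the squared norm of the $o$-component of $\varphi_{x,t}$. In that case, output the average of $P_o$ and the uniform bet. In all other cases, output the uniform bet. The averaging loses at most a factor $2$ and ensures $g\geq\frac12$.
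\end{proof}

\begin{proof}[Proof of tightness in Theorem~\ref{thm:main}]
For $\tau>0$ and $\lambda\ge1$, let
\[
E(\tau,\lambda)=\inf_{z,\theta}\big[\tau\ln(1/z)-\theta\ln q+\lambda\ln W_{z,\theta}\big].
\]
The right side of \eqref{eq:list} is $e^{kE(T/k,\,m/k)}$. The function $E$ is concave and upper semicontinuous, being an infimum of affine functions. By \eqref{eq:trivial} it is nondecreasing in $\lambda$ and at least $-\ln q$. Taking $\theta=0$ shows $E\le0$. Passing to subsequences, we may assume $m/k\to\lambda\in[1,\infty]$.

Suppose first that $\lambda$ is finite. By upper semicontinuity, and continuity in $\tau>0$, it suffices to achieve success probability $e^{k(E(\tau',\lambda)-o(1))}$ for each fixed $\tau'\in(0,\tau)$. Write $E'=E(\tau',\lambda)$. Fix $\eps>0$ and choose $s_1>\eps$ with $s_1(\tau-\tau')>\ln q+2\eps$. Let $\Xi=[\eps,s_1]\times[0,1]$.

\smallskip\noindent\textbf{Part (i): one block algorithm for all parameters.}
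Let $h=b/\lambda$. On a block of $b$ copies, choose $(s,\theta)$ uniformly from a $1/b$-net of $\Xi$ of size $O(b^2)$, and run Lemma~\ref{lem:block} with $s_0=\eps$. Record the result as
\[
u=(t-\tau'h,\ h\ln q-\ln g),
\]
and note that $\|u\|\le M$ for some $M=O(b)$. Given any $\xi\in\Xi$, keep only the net point closest to $\xi$. This changes $\langle\xi,u\rangle$ by $O(1)$. So for every $\xi\in\Xi$ and every input,
\begin{equation}\label{eq:mgf}
\E\,e^{-\langle\xi,u\rangle}\ge e^{hE'}/O(b^3)\ge e^{h(E'-\eps)},
\end{equation}
where we fix $b$ large enough for the last inequality.

\smallskip\noindent\textbf{Part (ii): many blocks.}
Run this algorithm independently on $N=\lfloor m/b\rfloor$ blocks, so that $Nh=k+o(k)$. Let $S_j$ be the sum of the first $j$ vectors $u$. For the analysis we use a regularized maximum, as in online learning. With $L=M^2/(2h\eps)$, put
\[
\Phi(S)=\max_{\xi\in\Xi}\big[\langle\xi,S\rangle-\tfrac L2\|\xi\|^2\big],
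\]
and let $\xi(S)$ be the maximizer. Strong concavity of the bracket gives
\[
\Phi(S+u)\le\Phi(S)+\langle\xi(S),u\rangle+\|u\|^2/(2L).
\]
Condition on $S_j$ and apply \eqref{eq:mgf} with $\xi=\xi(S_j)$. Since $\Phi(0)\le0$, induction gives $\E\,e^{-\Phi(S_N)}\ge e^{Nh(E'-2\eps)}$.

Let $t^*$ be the total number of queries, let $G$ be the product of the gains, and let $S=t^*-\tau'Nh$ be the first coordinate of $S_N$. The regularizing term in $\Phi$ is bounded independently of $k$, so
\[
\E\Big[e^{-\max\{\eps S,\,s_1S\}}\min\{1,Gq^{-k}\}\Big]\ge e^{k(E'-2\eps-o(1))}.
\]
Runs with $t^*>T$ contribute at most $e^{-s_1(\tau-\tau'-o(1))k}$, which is negligible by the choice of $s_1$. On all runs, the first factor is at most $e^{\eps\tau'Nh}$. Hence
\[
\E\big[\one[t^*\le T]\min\{1,Gq^{-k}\}\big]\ge e^{k(E'-(2+\tau')\eps-o(1))}.
\]
Abort the algorithm if it tries to exceed $T$ queries. Otherwise bet uniformly on the leftover copies and sample a list from the product of all the bets. By \eqref{eq:sample}, letting $\eps\to0$ proves the claim for finite $\lambda$.

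\smallskip\noindent\textbf{Part (iii): the remaining cases.}
Let $\lambda=\infty$. The success probability is nondecreasing in $m$, since a list can be multiplied by $Y$. So its exponent is asymptotically at least $E(\tau,\infty):=\lim_{\lambda'\to\infty}E(\tau,\lambda')$. This limit is concave in $\tau$, hence continuous, and $E(T/k,m/k)\le E(T/k,\infty)$. Thus \eqref{eq:list} is tight here too.

Finally, $\suc_T(R^{(k,m)})\ge\suc_T(R^{L(k,k)})$. By \eqref{eq:trivial}, the right side of \eqref{eq:list} with $m=k$ is at least the right side of \eqref{eq:sel}. So \eqref{eq:sel} is tight.
\end{proof}

\subsection{The sharp threshold for Boolean-valued functions}

\begin{proof}[Proof of Theorem~\ref{thm:bool}]
Write $\Lambda=\Lambda_f$, $F=\diag((-1)^{f(x)})$ and $\Delta(a)=(1-H_2(a))\ln2$. Then $m\Delta(\eta)=k\ln2$. We first compare $\psi$ with $\Delta$; this is the curve in Samorodnitsky's logarithmic Sobolev inequality~\cite{Sam08}. For $a=(1\pm\tanh u)/2$ with $u\ge0$,
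\[
\psi(a)=1-1/\cosh u,\qquad\Delta(a)=u\tanh u-\ln\cosh u,\qquad d\psi/d\Delta=(\sinh u)/u .
\]
So $\psi$ is a convex function of $\Delta\in[0,\ln2]$ that rises from $0$ to $1$ with initial slope $1$. Hence $\Delta\le\psi\le\Delta/\ln2$, which gives $T_0\le T^*\le k\Lambda$.

\smallskip\noindent\textbf{A certificate.}
Take an optimal $A$ with $\|A\|=1$. Since $FAF=-A$, it has a unit eigenvector with eigenvalue $1$. After conjugating $A$ by a diagonal unitary, this eigenvector is $\sqrt\mu$ for a distribution $\mu$. For $0<\delta<\frac12$, set
\[
\sigma=(1-\delta)I+\delta A,\qquad\ln(1/z)=\frac{\delta}{(1-2\delta)\Lambda}.
\]
Since $\sigma\succeq(1-2\delta)I$, every query operator $O$ satisfies $\sigma\preceq O^\dagger\sigma O+(\delta/\Lambda)I\preceq z^{-1}O^\dagger\sigma O$. Inverting gives $\sigma^{-1}\succeq zO^\dagger\sigma^{-1}O$.

If a unit vector $\phi$ has squared norm $a_y$ on $f^{-1}(y)$, then $\langle\phi,\sigma\phi\rangle\le1-\delta\psi(a_0)$. Suppose that $C$ and $\theta$ satisfy
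\begin{equation}\label{eq:two}
1-\delta\psi(a_0)\le C\sum_{y\in\{0,1\}}a_y\,(2P(y))^{-\theta}
\end{equation}
for all distributions $(a_0,a_1)$ and all positive bets $P$. Then $\sigma\preceq C\diag(g_P^{-\theta})$. So $C\sigma^{-1}\succeq\diag(g_P^{\,\theta})$, and by continuity this holds for all bets. Therefore $C\diag(\sqrt\mu)\,\sigma^{-1}\diag(\sqrt\mu)$ is a certificate of value $C$. By Lemma~\ref{lem:dual} and \eqref{eq:list}, the success probability is at most $z^{-T}2^{-\theta k}C^m$. Below we assume $0<\alpha<1$; the endpoints follow by taking limits in $\delta$.

\smallskip\noindent\textbf{Part (a).}
The left side of \eqref{eq:two} is at most $e^{-\delta\psi(a_0)}$. By Jensen's and Gibbs' inequalities, the right side is at least $Ce^{-\theta\Delta(a_0)}$. Let $\theta$ be $\delta$ times the slope $d\psi/d\Delta$ at $\eta$. By convexity, \eqref{eq:two} holds with $\ln C=\theta\Delta(\eta)-\delta\psi(\eta)$. This gives $2^{-\theta k}C^m=e^{-\delta T^*/\Lambda}$. (If $\eta=0$, use the tangent at $\eta'>0$, get the upper bound $e^{-\delta m\psi(\eta')}$, and let $\eta'\to0$.) With $1-2\delta=\sqrt\alpha$, the success probability is at most $\exp(-(1-\sqrt\alpha)^2T^*/(2\Lambda))$. Now use $T^*\ge T_0$.

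\smallskip\noindent\textbf{Part (b).}
Take $\theta=\delta/(1-\delta)$ and $C=1$. Bonami's two-point inequality~\cite{Bon70} states that, for $u,v\ge0$ and $1\le r\le2$,
\[
\Big(\frac{u+v}2\Big)^2+(r-1)\Big(\frac{u-v}2\Big)^2\le\Big(\frac{u^r+v^r}2\Big)^{2/r}.
\]
Put $u=\sqrt{a_0}$, $v=\sqrt{a_1}$ and $r=2-2\delta$. Twice the left side is $1-\delta\psi(a_0)$. By H\"older's inequality, twice the right side is at most the right side of \eqref{eq:two}. So the success probability is at most $\exp\big(\frac{\theta T}{(1-\theta)\Lambda}-\theta k\ln2\big)$. Choose $\theta=1-\sqrt\alpha$.

\smallskip\noindent\textbf{Part (c).}
Let $G(x,x')=\one[f(x)=f(x')]$. Consider the program that minimizes $\max_x\sum_aX_a(x,x)$ over $X_a\succeq0$ with $\sum_a(O_aX_aO_a^\dagger-X_a)=G-J$. Its dual maximizes $\Tr(B(J-G))$ over Hermitian $B$ and distributions $\mu$ with $B-O_a^\dagger BO_a\preceq\diag(\mu)$ for all $a$. The dual is strictly feasible, and we may restrict it to positive $\mu$.

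Given such a pair, let $B'=\diag(\mu)^{-1/2}B\diag(\mu)^{-1/2}$ and $A'=(B'-FB'F)/2$. The query operators are closed under adjoints, so $\|B'-O_a^\dagger B'O_a\|\le1$, and the same holds for $A'$. The dual objective equals $\langle\sqrt\mu,A'\sqrt\mu\rangle\le\|A'\|\le\Lambda$. By strong duality, there is a $1$-flow with no loss, cost at most $\Lambda$, and $\zeta_x=|f(x)\rangle$.

Assume $\eps\le1$, write $\psi=\psi(\eta)$, and let $\pi=\min\{1,(1+\eps/2)\psi\}$. Then $\pi m\ge k\ln2$, so for large $k$ Lemma~\ref{lem:pipe} uses at most $(1+\eps)T^*$ queries. The two possible states $\sqrt{1-\pi}\oplus\sqrt\pi\,|f(x_j)\rangle$ of a copy have inner product $1-\pi$. The optimal measurement between them errs with the probability $\eta'\le\frac12$ that satisfies $\psi(\eta')=\pi$. Up to statistical distance $o(1)$, we thus obtain $m$ independent guesses with error $\eta'$.

Output the Hamming ball of radius $\eta m$ around these guesses. It has at most $2^{mH_2(\eta)}=2^{m-k}$ points. If $\pi=1$, then $\eta'=0$ and we are done. Otherwise $1-\psi\ge\eps/3$. Since $1-2\eta=\sqrt{2\psi-\psi^2}$, and likewise for $\eta'$,
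\[
2(\eta-\eta')=\frac{(\pi-\psi)(2-\pi-\psi)}{\sqrt{2\pi-\pi^2}+\sqrt{2\psi-\psi^2}}\ge\frac{\eps^2\sqrt\psi}{24}.
\]
By Hoeffding's inequality, the ball misses the true answer with probability at most $e^{-2m(\eta-\eta')^2}=e^{-\Omega(\eps^4k)}$.
\end{proof}

\subsection{Strong list-decoding theorems for arbitrary ranges}

In this subsection $\theta$ is defined by $q^\theta=9/8$, so $\theta<1/3$. By \eqref{eq:list}, the bound in Theorem~\ref{thm:digit} follows once we find a large enough $z$ with $W_{z,\theta}=1$.

\begin{lemma}\label{lem:boost}
If $W_{z,\theta}>1$, then $\LQ(R)\le400/(1-z)$.
\end{lemma}

\begin{proof}
For $g\in[0,q]$, let $g'=(1+g)/2$. We claim that
\begin{equation}\label{eq:point}
(g')^{-\theta}+\tfrac12g^\theta\le\tfrac32 .
\end{equation}
Equality holds at $g=1$. The derivative of the left side has the sign of $g'-g^\beta$, where $\beta=\frac{1-\theta}{1+\theta}\ge\frac12$. On $[0,1]$ we have $g'\ge\sqrt g\ge g^\beta$. On $[1,q]$ we have $g'\le g^\beta$ by concavity, since $q^\beta\ge q^{1-2\theta}=\frac{64}{81}q\ge\frac{1+q}2$. This proves \eqref{eq:point}.

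Take a flow that attains $W_{z,\theta}$, and average each of its bets with the uniform bet. A gain $g$ becomes at least $g'$. Consider an ideal process that runs this flow on copies $1,2,\dots$ and treats each loss as a miss, with the uniform bet and $g'=1$. By \eqref{eq:point}, on every input,
\[
\E\big[(g')^{-\theta}(3/2)^{\one[\text{miss}]}\big]\le\gamma:=(3-W_{z,\theta})/2<1 .
\]
Choose $m$ with $\gamma^m\le(2/3)^{10}$. Stop after ten misses or $m$ copies, and bet uniformly on any remaining copies.

Let $G_j$ be the product of the first $j$ values $g'$. Then $G_j^{-\theta}(3/2)^{\#\text{misses}}\gamma^{-j}$ is a supermartingale, so the final product $G$ satisfies $\E\,G^{-\theta}\le(2/3)^{10}$. By Markov's inequality, $\Pr[G<q^3]\le(9/8)^3(2/3)^{10}<0.03$. When $G\ge q^3$, a sampled list of size $q^{m-1}$ is wrong with probability at most $e^{-4}<0.02$, by \eqref{eq:sample}.

Lemma~\ref{lem:closure} with $\xi=1/200$ implements this process as a $z'$-flow on $D^m$, except that each miss turns into a loss with probability $\xi$. That flow has loss at most $0.05$ and solves $R^{L(1,m)}$ with probability at least $0.9$. For $K=\lfloor400/(1-z)\rfloor$ we have $(z')^{K+1}\le e^{-2}<1/5$. Lemma~\ref{lem:sim} then gives a $K$-query algorithm with success probability at least $(\sqrt{0.9}-\sqrt{0.05/4})^2>2/3$.
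\end{proof}

\begin{lemma}\label{lem:small}
If $\LQ(R)\ge1$, then $W_{1/4,\theta}=1$.
\end{lemma}

\begin{proof}
No bet on $Y$ has gain greater than $1$ on every input. Otherwise, sampling from a large power of it would solve $R^{L(1,m)}$ without queries. By the minimax theorem, some $\mu$ satisfies $\E_\mu g_P\le1$ for all bets $P$.

Let $\Gamma$ be the matrix of the quadratic form $|\E_\mu\phi|^2+4\operatorname{Var}_\mu\phi$. This form lies between $\E_\mu|\phi|^2$ and $4\E_\mu|\phi|^2$, so $\Gamma\succeq\frac14O_a^\dagger\Gamma O_a$. Let $s=g_P^{\,\theta}$. Then $s\le9/8$, and $\E_\mu s^2\le1$ by Jensen's inequality. Write $\phi=c+\phi'$ with $\E_\mu\phi'=0$. Then
\begin{align*}
\E_\mu\big[s|\phi|^2\big]&=|c|^2\,\E_\mu s+2\operatorname{Re}\E_\mu\big[\bar c\,(s-1)\phi'\big]+\E_\mu\big[s|\phi'|^2\big]\\
&\le|c|^2\,\E_\mu\big[s+\tfrac12(s-1)^2\big]+\big(2+\tfrac98\big)\operatorname{Var}_\mu\phi
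\ \le\ |c|^2+4\operatorname{Var}_\mu\phi .
\end{align*}
So $\Gamma$ is a certificate, and its value is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digit}]
If $\LQ(R)>1600$, take $1-z=800/\LQ(R)$. Otherwise take $z=1/4$. By Lemmas~\ref{lem:boost} and~\ref{lem:small}, $W_{z,\theta}=1$. In both cases $\ln(1/z)\le3200/\LQ(R)$, so \eqref{eq:list} gives the stated bound.

For the converse, let $m_1$ attain $\LQ(R)$, and run an optimal algorithm on $N$ blocks of $m_1$ copies. On each block, bet $\frac23$ uniformly on $Y^{m_1}$ and $\frac13$ uniformly on the list. The gain is always at least $\frac23$, and it is at least $\frac{2+q}3$ if the list is correct. With probability $1-e^{-\Omega(N)}$, at least $0.6N$ lists are correct. There is an absolute $c>0$ with $(\frac{2+q}3)^{0.6}(\frac23)^{0.4}\ge q^c$ for all $q\ge2$. So some $N=O(k)$ gives total gain at least $q^{k+2}$ with probability at least $0.95$. If $m\ge Nm_1$, bet uniformly on the other copies and apply \eqref{eq:sample}.
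\end{proof}

For the weighted theorem, we look for the hard distribution among the posteriors of an optimal flow. Once such a flow has stopped, no further query is worth its price.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $z=e^{-8/Q(f)}$. Lemma~\ref{lem:sim} with $K=Q(f)-1$ gives $V_z\le(\sqrt{2/3}+e^{-4})^2<0.7$. Choose $\mu_0$ with $V_z(\cS_f,\mu_0)=V_z$.

Let $\cS$ consist of the functions $x\mapsto P(f(x))^\theta$ for bets $P$. Take a flow that attains $V_z(\cS,\mu_0)$, and let $\nu_o$ be the bet at outcome $o$. Put
\[
\pi_o(x)=\mu_0(x)Z_o(x,x),\qquad N_o=\sum_x\pi_o(x)\,\nu_o(f(x))^\theta .
\]
Continuing $o$ by another flow cannot improve the score. Hence $V_z(\cS,\pi_o)=N_o$, where we extend $V_z(\cS,\cdot)$ homogeneously to nonnegative weights. In particular, $\nu_o$ maximizes $\sum_y\pi_o(f^{-1}(y))P(y)^\theta$ over bets $P$. The equality case of H\"older's inequality gives
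\begin{equation}\label{eq:holder}
\pi_o(f^{-1}(y))=N_o\,\nu_o(y)^{1-\theta}.
\end{equation}

The uniform bet shows that $\sum_oN_o\ge q^{-\theta}=8/9$. By \eqref{eq:holder}, answering with the most likely value of $\nu_o$ is correct with probability at least $\sum_oN_o\max_y\nu_o(y)$ under $\mu_0$. This sum is therefore less than $0.7$. So some $o$ has $N_o>0$ and $\max_y\nu_o(y)\le0.8$. Set
\[
\nu=\nu_o,\qquad\mu(x)=\pi_o(x)\,\nu(f(x))^\theta/N_o .
\]
By \eqref{eq:holder}, $\mu$ is a distribution with output distribution $\nu$.

Let $\cS'$ consist of the functions $x\mapsto\big(P(f(x))/\nu(f(x))\big)^\theta$, defined as $0$ where $\nu(f(x))=0$. Then $V_z(\cS',\mu)=V_z(\cS,\pi_o)/N_o=1$. A list with $\nu^m(\cL)=0$ is never correct, so we may ignore such lists. For any other list, let $P$ be $\nu^m$ conditioned on $\cL$, and write $y=(f(x_1),\dots,f(x_m))$. As in \eqref{eq:chain}, the function $(P(y)/\nu^m(y))^\theta$ is $\cS'$-adapted. On the support of $\mu^m$, it is at least $q^{\theta k}=(9/8)^k$ whenever $y\in\cL$. Lemma~\ref{lem:product} completes the proof.
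\end{proof}

\section{Discussion}

For every relation, one discounted single-copy program determines the exponent of the selective problem, and a second determines that of list decoding. Selection never improves the exponent of the ordinary direct product. List decoding can improve it: for Boolean-valued functions, the threshold falls from $k\Lambda_f$ to $k\Lambda_f\ln2$ as $m/k$ grows.

Our bounds on success probabilities hold for all $k$ and $m$. The algorithms that match them exactly are asymptotic, and their error terms depend on the relation. We do not know whether the factor $e^{o(k)}$ in Theorem~\ref{thm:main} can be made polynomial in $k$, as it can for the classical direct product~\cite{BEO26}. Also, the optimality in Theorem~\ref{thm:explicit} concerns the constant $4$ and not every pair $(\alpha,p)$. As $p\to1$, that bound is nontrivial for $\alpha$ up to order $(1-p)/\log\frac1{1-p}$, while \cite{BE26} reach order $1-p$ for the ordinary direct product.

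\begin{thebibliography}{BKW26}
\bibitem[Ari73]{Ari73} S.~Arimoto. On the converse to the coding theorem for discrete memoryless channels. \emph{IEEE Trans. Inform. Theory} 19, 1973.
\bibitem[BB25]{BB25} S.~Ben-David and E.~Blais. Direct product theorems for randomized query complexity. \emph{FOCS} 2025. arXiv:2512.08268.
\bibitem[BE26]{BE26} S.~Ben-David and M.~H. Ebtehaj. Distributional quantum query complexity. arXiv:2610.06835, 2026.
\bibitem[Bel15]{Bel15} A.~Belovs. Variations on quantum adversary. arXiv:1504.06943, 2015.
\bibitem[BEO26]{BEO26} D.~Belov, A.~Erkhov and P.~Osinenko. How many queries can we save in a direct product? arXiv:2612.33772, 2026.
\bibitem[BJY24]{BJY24} A.~Belovs, S.~Jeffery and D.~Yolcu. Taming quantum time complexity. \emph{Quantum} 8, 2024.
\bibitem[BKW26]{BKW26} P.~Beame, N.~Kornerup and M.~Whitmeyer. Strong selective and list-decoding direct product theorems for quantum query complexity. arXiv:2609.26678, 2026.
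\bibitem[Bon70]{Bon70} A.~Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann. Inst. Fourier} 20, 1970.
\bibitem[BY23]{BY23} A.~Belovs and D.~Yolcu. One-way ticket to Las Vegas and the quantum adversary. arXiv:2301.02003, 2023.
\bibitem[Dru12]{Dru12} A.~Drucker. Improved direct product theorems for randomized query complexity. \emph{Comput. Complexity} 21, 2012.
\bibitem[HL\v{S}07]{HLS07} P.~H{\o}yer, T.~Lee and R.~\v{S}palek. Negative weights make adversaries stronger. \emph{STOC} 2007.
\bibitem[K\v{S}W07]{KSW07} H.~Klauck, R.~\v{S}palek and R.~de Wolf. Quantum and classical strong direct product theorems and optimal time-space tradeoffs. \emph{SIAM J. Comput.} 36, 2007.
\bibitem[LR13]{LR13} T.~Lee and J.~Roland. A strong direct product theorem for quantum query complexity. \emph{Comput. Complexity} 22, 2013.
\bibitem[Sam08]{Sam08} A.~Samorodnitsky. A modified logarithmic Sobolev inequality for the Hamming cube and some applications. arXiv:0807.1679, 2008.
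\bibitem[\v{S}pa08]{Spa08} R.~\v{S}palek. The multiplicative quantum adversary. \emph{CCC} 2008.
\bibitem[vD98]{vD98} W.~van Dam. Quantum oracle interrogation: getting all information for almost half the price. \emph{FOCS} 1998.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:pipe}}\label{app}

The idea is that $U$ converts a slowly varying input into the desired output after a delay of at most $c$ steps, and that delays add when copies are connected in series.

\paragraph{One copy.}
Let $F_x(w)=\langle\zeta_x,\varphi_x(w)\rangle$. This rational function is bounded by $1$ on the open unit disc, so it is analytic near the closed disc. Let $v_x(w)$ be the vector $v$ that solves \eqref{eq:transfer}.

Since there is no loss, $\|\zeta_x\|=1$, and by \eqref{eq:U} the contraction $U$ preserves the norm of $1\oplus O_xv_x$. It therefore preserves all inner products with that vector. Pairing \eqref{eq:U} with \eqref{eq:transfer} gives
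\[
1-F_x(w)=(1-w)\,\langle v_x,v_x(w)\rangle .
\]
The same two equations give $v_x(w)=(I-wM_x)^{-1}(I-M_x)v_x$. The fixed space of the contraction $M_x$ and its orthogonal complement are both invariant under $M_x$. So, as $w\uparrow1$, the vector $v_x(w)$ tends to the projection of $v_x$ onto that complement. Hence $F_x(1)=1$ and $c_x:=F_x'(1)\in[0,c]$.

Now modify $U$ so that it sends amplitude $\sqrt{1-\pi}$ of its input directly to a new output coordinate and processes the remaining $\sqrt\pi$ as before. The transfer function becomes $\sqrt{1-\pi}\oplus\sqrt\pi\,\varphi_x(w)$. At $w=e^{is}$, its inner product with $\sqrt{1-\pi}\oplus\sqrt\pi\,\zeta_x$ is
\begin{equation}\label{eq:phase}
1-\pi+\pi F_x(e^{is})=e^{i\pi c_xs}+O(\pi s^2),
\end{equation}
where $\pi$ is still the parameter of the lemma, and the implied constant depends only on the flow.

\paragraph{Many copies.}
Let $H$ be the output space of the modified $U$, and let $H'$ be its query space. Give copy $j$ the query space $H^{\otimes(j-1)}\otimes H'$. The direct sum of these spaces is a query space for $D^m$, so one query acts on all of them. Define a single contraction that, for $j=1,\dots,m$ in turn, applies $I\otimes U$ to the output of stage $j-1$ and the query space of copy $j$. By uniqueness in \eqref{eq:transfer}, its transfer function is the tensor product of the $m$ individual ones.

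Let $N=\pi m$ and $S=\pi\sum_jc_{x_j}\le cN$. Let $F(w)$ be the inner product of this transfer function with the target state $\bigotimes_j(\sqrt{1-\pi}\oplus\sqrt\pi\,\zeta_{x_j})$. The factors \eqref{eq:phase} have modulus at most $1$, so
\[
F(e^{is})=e^{iSs}+O(Ns^2).
\]

Let $L=\lceil N^{3/4}\rceil$. Drive the contraction for $\lfloor cN\rfloor+L$ queries by the vector with $\gamma_t=L^{-1/2}$ for $t<L$ and $\gamma_t=0$ otherwise. Let $\gamma^x$ be $\gamma$ delayed by $\lfloor S\rfloor$ steps. By Parseval's identity, the inner product of the final state with the state in the lemma is the average over the unit circle of
\[
\Big|\sum_t\gamma_te^{its}\Big|^2\,e^{-i\lfloor S\rfloor s}\,F(e^{is}).
\]
The first factor is the Fej\'er kernel. It has average $1$, of which the region $|s|>N^{-2/3}$ contributes $O(N^{2/3}/L)=o(1)$. The product of the other two factors has modulus at most $1$, and it equals $1+O(N^{-1/3})$ for $|s|\le N^{-2/3}$. So the inner product is $1-o(1)$, which proves the lemma. \qed

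\end{document}
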